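# A Characterization of Consistent Pairwise Losses for Bipartite Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *bipartite ranking*, one seeks a scoring function that places positive instances above negative ones, performance being measured by the area under the ROC curve (AUC). Most algorithms replace this discontinuous criterion by the expectation of a loss $\varphi$ applied to differences of scores. The classical calibration condition is necessary but not sufficient for this replacement to be consistent, and no condition that is both has been available, even for convex losses. We close this gap. A convex loss is consistent if and only if $\varphi'(0)<0$ and it is differentiable on its interval of attainable margins. For a nonincreasing convex loss, a single kink anywhere destroys consistency. Every consistent convex loss satisfies a distribution-free regret bound, whose rate we relate to the modulus of continuity of $\varphi'$ through upper and lower bounds. Smooth decreasing losses that are not convex are always consistent on atomless distributions. On arbitrary distributions, a real-analytic loss with $\varphi'<0$ and moderate curvature is consistent if and only if the infimum of $\varphi(t)+\varphi(-t)$ is reached at zero or at infinity.

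## 1 Introduction

Let $\mathbf X$ and $\mathbf Y$ be independent random variables, valued in a space $\mathcal Z$ and drawn from a 'positive' distribution $G$ and a 'negative' distribution $H$. Bipartite ranking aims at building a function $s:\mathcal Z\to\mathbb R$ such that $s(\mathbf X)$ exceeds $s(\mathbf Y)$ as often as possible. This probability, the AUC, is the usual criterion in medical screening, credit scoring and learning from imbalanced data, see Yang and Ying (2022).

The empirical AUC is hard to optimize directly. Practical methods minimize instead an empirical version of the *pairwise risk* $\mathbb E[\varphi(s(\mathbf X)-s(\mathbf Y))]$. The loss $\varphi$ is exponential in RankBoost (Freund et al., 2003), logistic in RankNet (Burges et al., 2005) and the hinge in RankSVM (Joachims, 2002). A basic requirement is *consistency*: driving the pairwise risk to its infimum should drive the AUC to its maximum.

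In binary classification, the matter was settled by Bartlett et al. (2006): a convex loss is consistent if and only if it is differentiable at $0$ with $\varphi'(0)<0$. Their argument minimizes the risk point by point. It does not apply to scoring functions, because the differences $s(z)-s(z')$ cannot be chosen independently of one another. Gao and Zhou (2015) showed that the condition at $0$ remains necessary but is no longer sufficient, and gave a stronger, sufficient condition, see also Uematsu and Lee (2017). To our knowledge, the gap between the two has remained open. Two further questions come with it: whether consistent losses admit regret bounds when pointwise minimization fails, and what happens without monotonicity or convexity.

This article gives a necessary and sufficient condition for all nonnegative convex losses (Theorem 6). It takes a fully explicit form for nonincreasing losses and for losses symmetric about their minimizer (Corollary 7). Consistency always comes with a distribution-free regret bound, whose rate is studied in Theorem 3 and Proposition 4. For nonconvex losses, the obstruction turns out to be the presence of atoms (Theorem 8), and we identify exactly which real-analytic losses it affects (Theorem 9). The positive results compare the order induced by a scoring function with the order induced by the likelihood ratio, without ever computing a minimizer of the pairwise risk.

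The paper is organized as follows. Section 2 sets the notation, reviews earlier work and states the inequality on which the convex case rests. The main results are in section 3 and are applied to usual losses in section 4. Section 5 lists what remains open. All proofs are in the Appendix.

## 2 Background and Preliminaries

In this section, we recall the ranking problem and the known consistency results, and explain the principle of the analysis. Throughout, $\mathcal Z$ is a standard Borel space, $\mathbb I\{\mathcal A\}$ is the indicator of an event $\mathcal A$, and $x_\pm=\max(\pm x,0)$. We set $\mu=G+H$ and denote by $g$ and $h=1-g$ the densities of $G$ and $H$ with respect to $\mu$. Thus $g$ is an increasing transform of the likelihood ratio. A *loss* is a continuous function $\varphi:\mathbb R\to[0,\infty)$.

### 2.1 Bipartite Ranking - The AUC Regret

A *scoring function* is a measurable map $s:\mathcal Z\to\mathbb R$. Its performance is
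$$\mathrm{AUC}(s)=\mathbb P\{s(\mathbf X)>s(\mathbf Y)\}+\tfrac12\,\mathbb P\{s(\mathbf X)=s(\mathbf Y)\}.$$
The maximum $\mathrm{AUC}^*$ is attained at $s=g$. Set $D(z,z')=g(z)h(z')-g(z')h(z)=g(z)-g(z')$. Grouping the pairs $(z,z')$ and $(z',z)$ gives the classical expression of the regret $\mathrm{Reg}(s)=\mathrm{AUC}^*-\mathrm{AUC}(s)$, see Clémençon et al. (2008):
$$\mathrm{Reg}(s)=\iint D(z,z')_+\Big(\mathbb I\{s(z)<s(z')\}+\tfrac12\mathbb I\{s(z)=s(z')\}\Big)\,\mu(dz)\mu(dz').\tag{2.1}$$
In particular, a tie between points with different likelihood ratios has a positive cost.

### 2.2 Pairwise Losses - Known Consistency Results

The pairwise risk, its infimum and the excess risk are
$$R_\varphi(s)=\mathbb E[\varphi(s(\mathbf X)-s(\mathbf Y))],\qquad R^*_\varphi=\inf_sR_\varphi(s),\qquad \mathcal E_\varphi(s)=R_\varphi(s)-R_\varphi^*.$$

**Definition 1** (Consistency). The loss $\varphi$ is *consistent* if, for every pair $(G,H)$ and every sequence $(s_n)$, $\mathcal E_\varphi(s_n)\to0$ implies $\mathrm{Reg}(s_n)\to0$. Its *regret transfer function* is
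$$\Gamma_\varphi(\varepsilon)=\sup\{\mathrm{Reg}(s):\ \mathcal E_\varphi(s)\le\varepsilon\},$$
the supremum being over all spaces, pairs $(G,H)$ and scoring functions.

**Convex losses.** Gao and Zhou (2015) proved that a consistent convex loss is differentiable at $0$ with $\varphi'(0)<0$. They proved that this suffices if $\varphi$ is also nonincreasing and differentiable everywhere, and that the hinge and absolute losses are inconsistent. Uematsu and Lee (2017) obtained closely related results on exact minimizers, including the ties created by the hinge. The square loss, which is not monotone, was treated separately by Gao et al. (2013).

**Regret bounds.** When one scoring function minimizes the conditional risk of all pairs $(z,z')$ at once, classification bounds carry over (Clémençon et al., 2008; Gao and Zhou, 2015; Menon and Williamson, 2016). This covers the exponential and logistic losses. It fails for the square and squared hinge losses (Gao and Zhou, 2015, Lemma 1), for which the bounds of that paper require perfectly separable classes. The bounds of Mao et al. (2023) involve additive minimizability gaps. Those of Kotłowski et al. (2011) and Agarwal (2014) concern losses applied to single scores.

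**Nonconvex losses.** Charoenphakdee et al. (2019) proved the consistency of nonincreasing losses with $\varphi'(0)<0$ for which $\varphi(t)+\varphi(-t)$ is constant. The sigmoid is an example, also considered by Dhanjal et al. (2015).

### 2.3 Stationarity - The Principle of the Analysis

Let $\varphi$ be convex and differentiable, and put $w=-\varphi'$. Given $s$, define
$$A(u)=\mathbb E[w(u-s(\mathbf Y))],\qquad B(u)=\mathbb E[w(s(\mathbf X)-u)].\tag{2.2}$$
The function $A$ is nonincreasing and $B$ is nondecreasing. At a minimizer, the first-order condition reads $g\,A(s)=h\,B(s)$. If $A$ and $B$ are positive, the likelihood ratio is therefore a nondecreasing function of the score. First-order conditions of this kind underlie the earlier analyses of exact minimizers. The next result is a stable version, which holds for every scoring function and does not require $w\ge0$.

**Proposition 2** (Regret and stationarity). *Let $w:\mathbb R\to\mathbb R$ be bounded and nonincreasing, with $\kappa=w(0)>0$. For a scoring function $s$, set*
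$$\delta=\sup_{C\subset\mathcal Z}\ \mathbb E\big[w(s(\mathbf X)-s(\mathbf Y))\,(\mathbb I\{\mathbf X\in C\}-\mathbb I\{\mathbf Y\in C\})\big],$$
*the supremum being over measurable sets. Then $\mathrm{Reg}(s)\le8\delta/\kappa$. If $w\ge0$, then $\mathrm{Reg}(s)\le2\delta/\kappa$.*

The quantity $\delta$ is the best rate at which the risk can be decreased by raising the scores on a set. The first-order condition also shows how consistency can fail. A kink of $\varphi$ creates a jump of $B/A$, and a whole interval of likelihood ratios is then sent to a single score.

## 3 Consistency of Pairwise Losses

We first bound the regret for differentiable convex losses. We then characterize the consistent convex losses, and finally remove convexity.

### 3.1 Differentiable Convex Losses - Nonasymptotic Regret Bounds

For an interval $I$, denote by
$$\omega_I(u)=\sup\{|\varphi'(t)-\varphi'(t')|:\ t,t'\in I,\ |t-t'|\le u\}$$
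the modulus of continuity of $\varphi'$ on $I$. We write $\omega=\omega_{\mathbb R}$, which may be infinite.

**Theorem 3** (Upper bound). *Let $\varphi$ be a differentiable convex loss with $\kappa=-\varphi'(0)>0$. Then $\Gamma_\varphi(\varepsilon)\to0$ as $\varepsilon\to0$. In addition, with $c=2$ if $\varphi$ is nonincreasing and $c=8$ otherwise,*
$$\Gamma_\varphi(\varepsilon)\le\frac c\kappa\ \inf_{u>0}\ \frac1u\Big(\varepsilon+\int_0^u\omega(v)\,dv\Big).\tag{3.1}$$
*In particular, $\Gamma_\varphi(\varepsilon)\le(c/\kappa)\sqrt{2L\varepsilon}$ when $\varphi'$ is $L$-Lipschitz.*

The first assertion needs neither monotonicity nor any growth condition.

**Proposition 4** (Lower bound). *Suppose in addition that $\varphi$ is nonincreasing. For every compact interval $I$, there exist $c_I>0$ and a compact interval $J$ such that*
$$\Gamma_\varphi\big(u\,\omega_J(u)\big)\ge c_I\,\omega_I(u)\qquad\text{for all }u>0.$$

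Suppose that $\omega=O(\omega_I)$ near $0$ for some compact $I$. The two results then match, and $\Gamma_\varphi(u\,\omega(u))\asymp\omega(u)$ as $u\to0$. The regularity of the loss away from the origin thus governs the rate.

### 3.2 General Convex Losses - A Necessary and Sufficient Condition

Call $(G,H)$ a *finite pair* if $\mathcal Z$ is finite and both distributions charge every point. If $\varphi$ is convex and nonconstant, then $\varphi(t)+\varphi(-t)\to\infty$ as $|t|\to\infty$. The risk of a finite pair then has compact sublevel sets, modulo the addition of constants to $s$. In particular it has minimizers.

**Definition 5** (Attainable margins). Let $\varphi$ be a convex loss. The *width* of a finite pair is the smallest value of $\max s-\min s$ among the minimizers of $R_\varphi$. The *interval of attainable margins* $\mathcal T_\varphi$ is the union of the intervals $[-W,W]$, where $W$ ranges over the widths of all finite pairs.

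**Theorem 6** (Convex losses). *For a convex loss $\varphi$, the following assertions are equivalent.*

1. *The loss $\varphi$ is consistent.*
2. *For every finite pair, every minimizer of $R_\varphi$ has zero regret.*
3. *The loss $\varphi$ is differentiable at every point of $\mathcal T_\varphi$, and $\varphi'(0)<0$.*
4. *$\Gamma_\varphi(\varepsilon)\to0$ as $\varepsilon\to0$.*

For the usual families of losses, the criterion can be read directly from $\varphi$.

**Corollary 7** (Explicit criteria). *Let $\varphi$ be a convex loss.*

- *(a) If $\varphi$ is nonincreasing, it is consistent if and only if it is differentiable on $\mathbb R$ and $\varphi'(0)<0$.*
- *(b) If $\varphi$ is symmetric about its unique minimizer $t_0>0$, it is consistent if and only if it is differentiable on $(-2t_0,2t_0)$.*
- *(c) If $\varphi$ is a maximum of finitely many affine functions, it is not consistent.*

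The 'if' part of (a) is the theorem of Gao and Zhou (2015). By (a) their condition is exact for nonincreasing losses. By (b), neither monotonicity nor global differentiability is necessary in general.

**Remark 1** (Atoms play no role for convex losses). Replace each point of a finite pair by an interval, over which its masses are spread uniformly. By Jensen's inequality, $R_\varphi^*$ is unchanged. An inconsistent convex loss therefore also fails for distributions with densities.

### 3.3 Nonconvex Losses - The Role of Atoms

We now consider losses satisfying the following condition.

**Assumption 1.** The loss $\varphi$ is nonincreasing and continuously differentiable, with $\varphi'(0)<0$. There exists $L<\infty$ such that
$$\varphi(t+v)+\varphi(t-v)-2\varphi(t)\le Lv^2(1+\varphi(t))\qquad\text{for all }t\in\mathbb R,\ |v|\le1.$$

The last condition holds whenever $\varphi'$ is Lipschitz, and it also allows exponential growth. Set
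$$e(t)=\varphi(t)+\varphi(-t),\qquad e(\infty)=\lim_{t\to\infty}e(t)\in(0,\infty].$$

**Theorem 8** (Sufficient conditions). *Under Assumption 1, there exists $C<\infty$, depending on $\varphi$ only, such that $\mathrm{Reg}(s)\le C\sqrt{\mathcal E_\varphi(s)}$ for every $s$, in each of the following cases:*

- *(a) $G$ or $H$ has no atom;*
- *(b) $\inf e=e(0)$;*
- *(c) $\inf e=e(\infty)$.*

*In case (c), one also has $\mathrm{Reg}(s)\le\mathcal E_\varphi(s)/(\varphi(0)-\varphi(\infty))$.*

Case (b) contains the convex losses and the losses with constant $e$ that satisfy Assumption 1. For (a) and (b), the proof adds a small noise to the scores and then sorts them by likelihood ratio, keeping their law under $H$ fixed. The Neyman-Pearson lemma shows that this lowers the risk by an amount proportional to the regret. For analytic losses, conditions (b) and (c) are the only possibilities.

**Theorem 9** (Analytic losses). *Let $\varphi$ be real-analytic, with $\varphi'<0$ on $\mathbb R$, and suppose that Assumption 1 holds. Then $\varphi$ is consistent if and only if*
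$$\inf_{t\in\mathbb R}e(t)=\min\{e(0),\,e(\infty)\}.\tag{3.2}$$
*If (3.2) fails, consistency fails on a space of three points.*

## 4 Illustrative Examples

The table collects consequences of the results above. Rates refer to $\varepsilon\to0$.

| Loss $\varphi(t)$ | Consistent | $\Gamma_\varphi(\varepsilon)$ |
|---|---|---|
| Squared hinge $(1-t)_+^2$ | yes (known) | $\le2\sqrt\varepsilon$ |
| $(1-t)_+^q$, $q>1$ | yes (known) | $\asymp\varepsilon^{\min(1/2,\,1-1/q)}$ |
| $\lvert1-t\rvert^q$, $1<q\le2$ | yes (known for $q=2$) | $O(\varepsilon^{1-1/q})$ |
| Huber loss centered at $1$ | yes | $O(\sqrt\varepsilon)$ |
| Barrier hinge of Charoenphakdee et al. (2019) | no | does not vanish |
| Shifted sigmoid $1/(1+\exp(t-a))$, $a\in\mathbb R$ | yes (known for $a=0$) | $O(\sqrt\varepsilon)$ |

In the second row, the upper bound comes from Theorem 3 when $q\le2$ and from Theorem 8 when $q>2$. The lower bound is Proposition 4 with $I=[0,1]$. In the last row, $e$ is monotone on $[0,\infty)$, so Theorem 8 applies.

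**Example 1** (A harmless kink). Consider $\varphi(t)=(1-t)^2+(|1-t|-r)_+$ with $r\ge0$. This loss has kinks at $1\pm r$. By Corollary 7(b), it is consistent if and only if $r\ge3$.

**Example 2** (A smooth inconsistent loss). Consider $\varphi=\sqrt p$, where $p(t)=\log(1+\exp(2-t))$. This loss is analytic, with $\varphi'<0$ and $\varphi''$ bounded. Its second derivative has the sign of $2pp''-p'^2$, which is about $-0.33$ at $t=0$. Hence $\inf e<e(0)$, while $e(\infty)=\infty$. The loss satisfies a square-root regret bound on all atomless distributions, yet it is inconsistent on three points.

## 5 Conclusion

We have given a necessary and sufficient condition for the consistency of convex pairwise losses, and another for decreasing analytic losses. In both classes, consistency is equivalent to the existence of a distribution-free regret bound. Convex losses fail because kinks create ties. Analytic losses fail because an atom must receive a single score.

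Two questions remain. For convex losses that are neither monotone nor symmetric, the interval $\mathcal T_\varphi$ is defined through finite convex programs, and we have no closed form for it. For nonconvex losses, our proof that (3.2) is necessary uses analytic continuation, and we do not know whether Assumption 1 alone would be enough.

## A Standard Facts on Ranks and ROC Curves

The following facts are used in the proofs.

**(F1) Rank transforms.** Let $S$ be a real random variable, and let $q(u)$ denote either $\mathbb P\{S\ge u\}$ or $\mathbb P\{S\le u\}$. Then $\mathbb P\{q(S)\le\alpha\}\le\alpha$ for all $\alpha\ge0$. If $F$ is the distribution function of $S$ and $\xi$ is an independent uniform variable on $(0,1)$, then $F(S-)+\xi(F(S)-F(S-))$ is uniform (Rüschendorf, 2009).

**(F2) The optimal ROC curve.** Let $\mathrm{ROC}^*(\alpha)$ be the largest power against $G$ of a randomized test of $H$ at level $\alpha$. Consider a test of size $\alpha$ that, for some $k\in[0,1]$, rejects on $\{g>k\}\cup\{h=0\}$ and accepts on $\{g<k\}$. By the Neyman-Pearson lemma, its power is $\mathrm{ROC}^*(\alpha)$ (Lehmann and Romano, 2005). Moreover, $\mathrm{AUC}^*=\int_0^1\mathrm{ROC}^*(\alpha)\,d\alpha$ (Clémençon and Vayatis, 2009).

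**(F3) Truncation.** Let the loss $\varphi$ be convex or monotone, and let $R_\varphi(s)<\infty$. Denote by $s_n$ the function $s$ clipped to $[-n,n]$. Each difference of values of $s_n$ lies between $0$ and the corresponding difference $\Delta$ for $s$, so its loss is at most $\varphi(0)+\varphi(\Delta)$. By dominated convergence, $R_\varphi(s_n)\to R_\varphi(s)$ and $\mathrm{Reg}(s_n)\to\mathrm{Reg}(s)$. Rounding then shows that $R^*_\varphi$ is the infimum over scoring functions taking finitely many values.

## B Technical Proofs

On finite spaces we allow unnormalized masses $(g_i,h_i)$, since normalization only multiplies the risk by a constant. The ratio $g_i/h_i$ is then proportional to the likelihood ratio.

### B.1 Proof of Proposition 2

Define $A$ and $B$ by (2.2), and set $\nu=g\,A(s)-h\,B(s)$ and $\Delta=s(\mathbf X)-s(\mathbf Y)$. For every measurable $C$,
$$\int_C\nu\,d\mu=\mathbb E\big[w(\Delta)(\mathbb I\{\mathbf X\in C\}-\mathbb I\{\mathbf Y\in C\})\big].$$
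In particular $\int\nu\,d\mu=0$, so that $\int\nu_+\,d\mu=\int\nu_-\,d\mu=\delta$.

**Lower bounds for $A$ and $B$.** Set $q(u)=\mathbb P\{s(\mathbf Y)\ge u\}$ and $p(u)=\mathbb P\{s(\mathbf X)\le u\}$. If $w\ge0$, then $A\ge\kappa q$ and $B\ge\kappa p$, because $w\ge\kappa$ on $(-\infty,0]$.

In general, fix $u$ and put $\gamma=\mathbb P\{s(\mathbf X)\ge u\}$ and $N=\mathbb E[w(u-s(\mathbf Y))\mathbb I\{s(\mathbf Y)<u\}]$. Taking $C=\{s\ge u\}$ and using the monotonicity of $w$, we get
$$-\delta\le\mathbb E[w(\Delta)\mathbb I\{s(\mathbf Y)<u\le s(\mathbf X)\}]-\mathbb E[w(\Delta)\mathbb I\{s(\mathbf X)<u\le s(\mathbf Y)\}]\le\gamma N-\kappa(1-\gamma)q(u).$$
Since $A(u)\ge N+\kappa q(u)$, it follows that $\gamma A(u)\ge\kappa q(u)-\delta$. The same computation with $C=\{s>u\}$ gives $\mathbb P\{s(\mathbf Y)\le u\}B(u)\ge\kappa p(u)-\delta$.

Let $(\theta,\kappa')=(0,\kappa)$ if $w\ge0$, and $(\theta,\kappa')=(2\delta/\kappa,\kappa/2)$ otherwise. In both cases,
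$$q(u)>\theta\ \Rightarrow\ A(u)\ge\kappa'q(u),\qquad p(u)>\theta\ \Rightarrow\ B(u)\ge\kappa'p(u).\tag{B.1}$$

**Misordered pairs.** By (2.1), the regret is at most the integral of $D_+$ over the pairs with $s(z)\le s(z')$. Write $g,h,g',h'$ for the densities at $z$ and $z'$, and note that $D_+\le gh'$.

If $q(s(z))\le\theta$, then $q(s(z'))\le\theta$, and by (F1) these pairs contribute at most $\theta$. Likewise, the pairs with $p(s(z'))\le\theta$ contribute at most $\theta$.

For the remaining pairs, $\alpha=A(s(z))$ and $\beta=B(s(z'))$ are positive. The monotonicity of $A$ and $B$ yields
$$\nu(z)\ge g\alpha-h\beta,\qquad\nu(z')\le g'\alpha-h'\beta.$$
Put $r=\beta/\alpha$ and $k=\min(g,rh)$. Since $h\ge k/r$,
$$gh'-g'h\le(g-rh)_+\,h'+k\,(h'-g'/r)\le\frac{h'\,\nu_+(z)}{\alpha}+\frac{g\,\nu_-(z')}{\beta}.$$
Integrating the first term in $z'$ gives at most $\nu_+(z)q(s(z))/A(s(z))$, which is at most $\nu_+(z)/\kappa'$ by (B.1). Integrating the second term in $z$ gives at most $\nu_-(z')/\kappa'$. Hence $\mathrm{Reg}(s)\le2\theta+2\delta/\kappa'$, which is the claimed bound in both cases. ∎

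### B.2 Proof of Theorem 3

Fix $M>0$ and let $K=\max_{|t|\le M}|\varphi'(t)|$. Let $\varphi_M$ be the function with $\varphi_M(0)=\varphi(0)$ whose derivative is $\varphi'$ clipped to $[-K,K]$. Both $\varphi_M$ and $r=\varphi-\varphi_M$ are convex, and $r$ vanishes on $[-M,M]$. The function $w=-\varphi_M'$ is bounded, monotone and continuous. Its modulus of continuity $\tilde\omega_M$ therefore tends to $0$ at $0$, and $\tilde\omega_M\le\omega$.

Let $\mathcal E_\varphi(s)\le\varepsilon$. Given $u>0$ and a measurable set $C$, put $\theta=u/(M+u)$ and
$$\tilde s=(1-\theta)\,(s+u\,\mathbb I\{\cdot\in C\}).$$
Write $\Delta=s(\mathbf X)-s(\mathbf Y)$ and $\zeta=\mathbb I\{\mathbf X\in C\}-\mathbb I\{\mathbf Y\in C\}$. The score difference for $\tilde s$ is
$$\tilde\Delta=(1-\theta)(\Delta+u\zeta)=(1-\theta)\Delta+\theta M\zeta.$$
The second expression and the convexity of $r$ give $r(\tilde\Delta)\le(1-\theta)r(\Delta)$. The first expression and the convexity of $\varphi_M$ give
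$$\varphi_M(\tilde\Delta)\le(1-\theta)\Big(\varphi_M(\Delta)-u\,w(\Delta)\zeta+\int_0^u\tilde\omega_M\Big)+\theta\varphi(0).$$
Add the two inequalities and take expectations. Since $R_\varphi(\tilde s)\ge R_\varphi^*\ge(1-\theta)R^*_\varphi$ and $\theta/(1-\theta)=u/M$, we obtain
$$\mathbb E[w(\Delta)\zeta]\le\frac1u\Big(\varepsilon+\int_0^u\tilde\omega_M\Big)+\frac{\varphi(0)}M.$$
Proposition 2 now yields
$$\Gamma_\varphi(\varepsilon)\le\frac c\kappa\left[\frac1u\Big(\varepsilon+\int_0^u\tilde\omega_M\Big)+\frac{\varphi(0)}M\right].$$
Letting $\varepsilon\to0$, then $u\to0$, then $M\to\infty$ proves the first assertion. Bounding $\tilde\omega_M$ by $\omega$ and letting $M\to\infty$ proves (3.1). When $\omega(v)\le Lv$, the infimum in (3.1) is at most $\sqrt{2L\varepsilon}$. ∎

### B.3 Proof of Proposition 4

We prescribe the scores first, and then find distributions for which they are optimal. This is done by reading the first-order conditions as the balance equations of a Markov chain. A similar reading of likelihood equations is used by Maystre and Grossglauser (2015).

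**Lemma 10.** *Let $\varphi$ be a nonincreasing convex loss, differentiable at $0$ with $\varphi'(0)<0$, and let $I$ be a compact interval. There exist $c_I>0$ and $M<\infty$ with the following property. Let $t_1\le t_2$ in $I$ and $w_1\ge w_2$ satisfy $-w_k\in\partial\varphi(t_k)$ for $k=1,2$. Then there is a finite pair with two distinguished points $1$ and $2$ such that:*

- *some minimizer $x$ of $R_\varphi$ takes its values in $[-M,M]$ and has $x_1=t_1$, $x_2=t_2$;*
- *every scoring function that ties the points $1$ and $2$ has regret at least $c_I(w_1-w_2)$.*

*Proof.* Let $w\ge0$ be minus the right derivative of $\varphi$. Choose $d>0$ with $w(d)>0$, and a multiple $M$ of $d$ with $I\subset[-M,M]$. The space consists of one point for each score in $d\mathbb Z\cap[-M,M]$, and of two further points $1,2$ with scores $t_1,t_2$. Let $n$ be the number of points, $x_i$ their scores, and $o$ the grid point with score $0$.

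Set $w_{ij}=w(x_i-x_j)$, except that $w_{1o}=w_1$ and $w_{2o}=w_2$. In all cases $-w_{ij}\in\partial\varphi(x_i-x_j)$. We have $0\le w_{ij}\le W:=w(-2M-1)$, and $w_{ij}\ge w(d)$ whenever $|x_i-x_j|\le d$. The Markov chain with jump rates $w_{ij}$ is thus irreducible. Its stationary law $(g_i)$ satisfies
$$g_iA_i=B_i,\qquad\text{where }A_i=\sum_jw_{ij},\quad B_i=\sum_jg_jw_{ji}.\tag{B.2}$$
Take $h_i=1/n$. Equation (B.2) says that $0$ is a subgradient of $R_\varphi$ at $x$, so $x$ is a minimizer.

By (B.2), $g_i\ge g_j\,w(d)/(nW)$ whenever $|x_i-x_j|\le d$. Since some $g_j$ is at least $1/n$, all the $g_i$ exceed a constant $c_0>0$ that depends only on $\varphi$ and $I$. Comparing the sums term by term gives $A_1\ge A_2+w_1-w_2$ and $B_2\ge B_1$. Therefore
$$g_2-g_1\ge g_1(w_1-w_2)/A_2\ge c_0(w_1-w_2)/(nW).$$
By (2.1), tying the two points costs at least $(g_2-g_1)/(2n)$. ∎

To prove the proposition, choose $t_1\le t_2\le t_1+u$ in $I$ with $\varphi'(t_2)-\varphi'(t_1)=\omega_I(u)$, and apply the lemma. Let $s$ be obtained from $x$ by lowering the score of point $2$ to $t_1$. Then $\mathrm{Reg}(s)\ge c_I\omega_I(u)$. The gradient of $R_\varphi$ vanishes at $x$, and each score difference moves by at most $u$ within $J=[-2M,2M]$. Hence $\mathcal E_\varphi(s)\le u\,\omega_J(u)$. ∎

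### B.4 Proof of Theorem 6

The implications $4\Rightarrow1\Rightarrow2$ are immediate.

**Proof of $3\Rightarrow4$.** Let $T=\sup\mathcal T_\varphi$. Since $\varphi'(0)<0$, constants are not optimal for a two-point pair with $G\ne H$, so $T>0$. If $T=\infty$, Theorem 3 applies directly.

Otherwise, let $\psi$ equal $\varphi$ on $[-T,T]$, and extend it affinely using the one-sided derivatives from inside this interval. Then $\psi$ is convex and differentiable, and $\psi\le\varphi$. For a finite pair, take a minimizer of $R_\varphi$ that achieves the width. Its score differences lie in $\mathcal T_\varphi$, where $\psi=\varphi$ and $\psi'=\varphi'$. The gradient of $R_\psi$ vanishes at this point, so $R_\psi^*=R^*_\varphi$. The common value is attained by scores in $[0,T]$.

Now let $(G,H)$ be arbitrary, and let $s$ take finitely many values. Approximate the masses of its level sets by positive masses, and write $R^{(n)}$ for the resulting risks. By the above, $R_\psi^{(n)}(s)\ge R^{(n)}_\varphi(x^{(n)})$ for some $x^{(n)}$ that is constant on the level sets and valued in $[0,T]$. Passing to a convergent subsequence gives $R_\psi(s)\ge R_\varphi^*$.

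Applied to point masses, this inequality shows that $\psi\ge0$. By (F3), $R^*_\psi=R_\varphi^*$ for every pair. Hence $\mathcal E_\psi\le\mathcal E_\varphi$ and $\Gamma_\varphi\le\Gamma_\psi$. Theorem 3, applied to $\psi$, concludes.

**Proof of $2\Rightarrow3$.** The condition at the origin is known (Gao and Zhou, 2015), and we recall the argument. On two points, the risk is $\alpha\varphi(t)+\beta\varphi(-t)$ plus a constant, where the ratio $\alpha/\beta>1$ is arbitrary. All minimizers must be positive, so $\alpha\varphi'(0+)<\beta\varphi'(0-)$. Letting $\alpha/\beta\to1$ shows that $\varphi$ is differentiable at $0$. The same inequality then gives $\kappa=-\varphi'(0)>0$.

Let $\tau$ be the infimum of $|t|$ over the points where $\varphi$ is not differentiable. We may assume $\tau<\infty$, and we show that every width is less than $\tau$.

For a minimizer $x$ of a finite pair, consider the convex functions
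$$a(u)=\sum_jh_j\varphi(u-x_j),\qquad b(u)=\sum_ig_i\varphi(x_i-u).$$
Up to a constant, $g_ka(u)+h_kb(u)$ is the sum of two terms: the risk obtained by replacing $x_k$ with $u$, and $g_kh_k[\varphi(u-x_k)+\varphi(x_k-u)]$. Both are minimal at $u=x_k$. Hence $x_k$ minimizes $\lambda_ka+b$, where $\lambda_k=g_k/h_k$. Writing $A=-a'$ and $B=b'$, with one-sided limits, this reads
$$\lambda_kA(x_k-)\ge B(x_k-),\qquad\lambda_kA(x_k+)\le B(x_k+).\tag{B.3}$$

We also use a stability property. Add finitely many points with masses $O(\eta)$ to a finite pair of width $W$. As $\varphi\ge0$, any minimizer of the enlarged problem has excess risk $O(\eta)$ when restricted to the original points. By compactness, its oscillation on those points is at least $W-o(1)$ as $\eta\to0$.

*Step 1: every width is at most $\tau$.* Suppose that a finite pair, with normalized masses, has width $W>|t|$, where $t\neq 0$ is a kink. Let $\lambda_-$ and $\lambda_+$ be its extreme ratios. They are distinct, since constants are optimal when $G=H$. Add points with masses $\eta(\lambda,1)$, where $\lambda$ ranges over a finite grid in $(\lambda_-,\lambda_+)$ to be chosen below. Take $\eta$ so small that both total masses are at most $2$ and a minimizer $x$ has oscillation greater than $|t|$.

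By assertion 2, the extreme scores $x_-$ and $x_+$ belong to original points with ratios $\lambda_-$ and $\lambda_+$. By the definitions of $A$ and $B$,
$$A(x_-+)\ge\kappa,\qquad B(x_-+)\le2\kappa,\qquad B(x_+-)\ge\kappa.$$
Put $u=x_-+|t|\in(x_-,x_+)$. Monotonicity and (B.3) at the two extreme points give
$$\frac\kappa{\lambda_+}\le A(u+)\le A(u-)\le\frac{2\kappa}{\lambda_-},\qquad B(u-)\ge\kappa\lambda_-.$$
They also show that the interval
$$\Lambda=\Big(\frac{B(u-)}{A(u-)},\ \frac{B(u+)}{A(u+)}\Big)$$
is contained in $[\lambda_-,\lambda_+]$.

The point with score $x_-$ creates a jump at $u$, in $A$ if $t>0$ and in $B$ if $t<0$. Its size is at least the jump of $\varphi'$ at $t$ times the smallest original mass. The length of $\Lambda$ equals
$$\frac{B(u+)-B(u-)}{A(u+)}+\frac{B(u-)\,(A(u-)-A(u+))}{A(u-)A(u+)}.$$
It is therefore bounded below by a positive constant that depends neither on the grid nor on $\eta$. If the grid was chosen fine enough, $\Lambda$ contains two of its values. For $\lambda\in\Lambda$, the unique minimizer of $\lambda a+b$ is $u$. Two points with different ratios thus receive the same score, which contradicts assertion 2.

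In particular $\tau>0$, since some widths are positive.

*Step 2: no width equals $\tau$.* Suppose that a pair has width $\tau$ and largest ratio $\lambda_+$. Add two points with masses $\eta(2\lambda_+,1)$ and $\eta(3\lambda_+,1)$. By Step 1, the enlarged problem has a minimizer with oscillation at most $\tau$. Let $v_0$ be its largest score on the original points, and let $v_1,v_2$ be the scores of the new points.

By assertion 2, $v_0<v_1<v_2$. By stability, $v_2-v_0\to0$ as $\eta\to0$. For small $\eta$, all differences between $v_0$ or $v_1$ and the other scores therefore lie in $(-\tau,\tau)$, and (B.3) gives
$$\lambda_+A(v_0)=B(v_0),\qquad2\lambda_+A(v_1)=B(v_1).$$
On $(-\tau,\tau)$, the derivative $\varphi'$ is bounded, monotone and continuous, hence uniformly continuous. So $A(v_1)-A(v_0)\to0$ and $B(v_1)-B(v_0)\to0$. The two equations then force $B(v_0)\to0$. But $B(v_0)\ge\kappa-O(\eta)$, a contradiction.

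We conclude that $\mathcal T_\varphi\subset(-\tau,\tau)$. ∎

### B.5 Proof of Corollary 7

**(a)** Sufficiency follows from Theorem 3, and the condition at $0$ is necessary by Theorem 6. If $\varphi$ has a kink at $t$, apply Lemma 10 with $t_1=t_2=t$ and $w_1>w_2$. This produces a minimizer with positive regret.

**(c) and necessity in (b).** Suppose that $\varphi'(0)<0$ and that $\varphi$ has a smallest minimizer $t_0>0$. Consider three points $0,1,2$ with masses $(1,1)$, $(\eta,\eta^2)$ and $(\eta^2,\eta)$. Up to a constant, the risk is $\eta[\varphi(x_1-x_0)+\varphi(x_0-x_2)]$ plus nonnegative terms with coefficients $O(\eta^2)$. Comparison with the scores $(0,t_0,-t_0)$ shows that every minimizer satisfies
$$\varphi(x_1-x_0)+\varphi(x_0-x_2)\le2\varphi(t_0)+O(\eta).$$
The width is thus at least $2t_0-o(1)$, so $\mathcal T_\varphi\supset(-2t_0,2t_0)$. Theorem 6 gives necessity in (b). It also gives (c), because such a loss with $\varphi'(0)<0$ has a smallest minimizer, which is a kink.

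**Sufficiency in (b).** By symmetry, $\varphi$ is differentiable on $(-2t_0,4t_0)$. Let $\psi\le\varphi$ be its differentiable affine continuation outside this interval. It is a convex loss, symmetric about $t_0$, and consistent by Theorem 3.

Let $s$ minimize $R_\psi$ for a finite pair, with extreme scores $x_-$ and $x_+$. Since $s$ has zero regret, $s(\mathbf X)$ is stochastically larger than $s(\mathbf Y)$. By (B.3) applied to $\psi$, we have $A(x_+)>0$ and $B(x_-)>0$. Therefore
$$\mathbb E[\psi'(x_+-s(\mathbf Y))]<0,\qquad\mathbb E[\psi'(s(\mathbf Y)-x_-)]\le\mathbb E[\psi'(s(\mathbf X)-x_-)]<0.$$
For some score $v$, it follows that $\psi'(x_+-v)<-\psi'(v-x_-)=\psi'(2t_0-v+x_-)$. Hence $x_+-x_-<2t_0$. Then $R_\varphi(s)=R_\psi(s)$, so $s$ also minimizes $R_\varphi$. This shows that $\mathcal T_\varphi\subset(-2t_0,2t_0)$, and Theorem 6 applies. ∎

### B.6 Proof of Theorem 8

Write $\varepsilon=\mathcal E_\varphi(s)$ and $\kappa=-\varphi'(0)$. By (F3), we may assume that $s$ is bounded.

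**Cases (a) and (b).** We use randomized scores $\sigma(z,\xi)$, where $\xi$ is uniform on $(0,1)$ and is drawn independently for $\mathbf X$ and $\mathbf Y$. These are scoring functions for an enlarged pair with the same likelihood ratio. Choose $d\in(0,1]$ such that $-\varphi'\ge\kappa/2$ on $[-d,d]$, and let $0<u\le d$.

*Step 1: adding noise.* Set $s_u(z,\xi)=s(z)+u(\xi-1/2)$. The difference of two noise terms is symmetric and bounded by $u$. Also $R_\varphi(s)\le\varphi(0)+\varepsilon$. Assumption 1 then gives
$$R_\varphi(s_u)\le R_\varphi(s)+\tfrac12Lu^2(1+\varphi(0)+\varepsilon).\tag{B.4}$$
If $s(z)\le s(z')$, the noisy scores are in the same order with probability at least $1/2$. Hence $\mathrm{Reg}(s_u)\ge\mathrm{Reg}(s)/2$ by (2.1).

*Step 2: sorting by likelihood ratio.* The variable $S=s_u(\mathbf Y,\xi)$ has density $f(v)=H\{|s-v|\le u/2\}/u$. Let $F$ be its distribution function, and set
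$$V(z,\xi)=H\{g<g(z)\}+\xi\,H\{g=g(z)\}.$$
By (F1), $V(\mathbf Y,\xi)$ is uniform. Define $\sigma=F^{-1}(V)$ when $h(z)>0$ and $0<V<1$, and $\sigma=\sup s+1$ otherwise. Then $\sigma$ is bounded, and $\sigma(\mathbf Y,\xi)$ has the law of $S$.

For $v\le\sup s+1/2$, the set $\{\sigma>v\}$ coincides with $\{V>F(v)\}\cup\{h=0\}$ up to null sets. Since $g(z)<g(z')$ implies $V(z,\xi)\le V(z',\xi')$, this is a rejection region of the form in (F2). It has the same size as $\{s_u>v\}$, so
$$\mathbb P\{\sigma(\mathbf X,\xi)>v\}=\mathrm{ROC}^*(1-F(v))\ge\mathbb P\{s_u(\mathbf X,\xi)>v\}.$$
For larger $v$, the last probability vanishes.

Let $\Phi(v)=\mathbb E[\varphi(v-S)]$. Since $\varphi$ is nonincreasing,
$$-\Phi'(v)\ge\tfrac\kappa2\,\mathbb P\{|S-v|\le u\}\ge\tfrac{\kappa u}2f(v).$$
The risks of $s_u$ and $\sigma$ are the expectations of $\Phi$ at the respective positive scores. Integrating by parts and using (F2),
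$$R_\varphi(s_u)-R_\varphi(\sigma)=\int-\Phi'(v)\Big(\mathbb P\{\sigma(\mathbf X,\xi)>v\}-\mathbb P\{s_u(\mathbf X,\xi)>v\}\Big)dv\ \ge\ \frac{\kappa u}2\,\mathrm{Reg}(s_u).\tag{B.5}$$

*Step 3: removing the randomization.* We claim that $R_\varphi(\sigma)\ge R^*_\varphi$. In case (a), this is in the spirit of Dvoretzky et al. (1951). We give a direct argument that covers both cases.

Round $\sigma$ to finitely many values. Partition $\mathcal Z$ into finitely many cells $C_i$ on which the law of $\sigma(z,\xi)$ is nearly constant, and replace that law on $C_i$ by a fixed law $K_i$. These operations change the risk by an arbitrarily small amount.

Draw independent variables $U_i\sim K_i$, and consider the ordinary scoring function equal to $U_i$ on $C_i$. Its expected risk is at least $R^*_\varphi$. It exceeds the randomized risk by
$$\sum_iG(C_i)H(C_i)\Big(\varphi(0)-\tfrac12\mathbb E[e(U_i-U_i')]\Big),$$
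where $U_i'$ is an independent copy of $U_i$. In case (b), this sum is nonpositive. In case (a), it is at most $\varphi(0)\sum_iG(C_i)H(C_i)$, which can be made arbitrarily small by refining the partition. The claim follows.

Combining the claim with (B.4) and (B.5) gives
$$\frac{\kappa u}4\,\mathrm{Reg}(s)\le\varepsilon+\tfrac12Lu^2(1+\varphi(0)+\varepsilon).$$
If $0<\varepsilon\le d^2$, take $u=\sqrt\varepsilon$. If $\varepsilon=0$, let $u\to0$. If $\varepsilon>d^2$, use $\mathrm{Reg}(s)\le1\le\sqrt\varepsilon/d$.

**Case (c).** Here $\varphi$ is bounded. Let $D=D(z,z')\ge0$ and $\Delta=s(z)-s(z')$. The pairs $(z,z')$ and $(z',z)$ together contribute $g(z')h(z)\,e(\Delta)+D\,\varphi(\Delta)$ to the risk.

Compare $s$ with $s_n=n^2g+ns$. When $D>0$, the contribution for $s_n$ tends to $g(z')h(z)\,e(\infty)+D\,\varphi(\infty)$. When $D=0$, its limit is at most the contribution for $s$. By dominated convergence,
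$$\varepsilon\ge\iint D_+\,(\varphi(\Delta)-\varphi(\infty))\,d\mu\,d\mu\ge(\varphi(0)-\varphi(\infty))\,\mathrm{Reg}(s).$$
Since $\mathrm{Reg}(s)\le1$, the square-root bound follows as well. ∎

### B.7 Proof of Theorem 9

Sufficiency is Theorem 8. For necessity, suppose that $e_*:=\inf e<\min\{e(0),e(\infty)\}$ and that $\varphi$ is consistent on three-point spaces. The set $T=\{t>0:e(t)=e_*\}$ is nonempty and compact, hence finite by analyticity. Put
$$w=-\varphi'>0,\qquad\rho(x)=\frac{w(-x)}{w(x)},\qquad f_\lambda(x)=\lambda\varphi(x)+\varphi(-x).$$
Then $f_\lambda'=w\,(\rho-\lambda)$. The function $\rho$ is analytic, $\rho(0)=1$, and $\rho=1$ on $T$. It is not constant, because $e=f_1$ is not.

*Step 1: points with equal ratios can be placed in either order.* Consider three points with masses $(1,1)$, $(a,a)$, $(\eta\lambda,\eta)$ and scores $0,t,x$. Up to a constant, the risk is
$$Q(t,x)=a\,e(t)+\eta\,[f_\lambda(x)+af_\lambda(x-t)].$$
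Multiply the positive mass of the second point by $1+\gamma$, with $\gamma>0$. The new function lies between $Q$ and $(1+\gamma)Q$. By consistency, its minimizing sequences eventually have $t>0$. Letting $\gamma\to0$ gives $\inf_{t\ge0,\,x}Q=\inf Q$. Perturbing the first point instead gives $\inf_{t\le0,\,x}Q=\inf Q$.

Let $F(t)=\inf_x[f_\lambda(x)+af_\lambda(x-t)]\ge0$. This function is continuous, because either $\varphi$ is bounded and hence uniformly continuous, or $f_\lambda$ tends to infinity at $\pm\infty$. As $\eta\to0$, near-minimizers of $ae+\eta F$ on $[0,\infty)$ accumulate only in $T$. Hence
$$\inf_{t\ge0,\,x}Q=ae_*+\eta\min_{t\in T}F(t)+o(\eta).$$
The same argument applies on $(-\infty,0]$. For all $a,\lambda>0$, we therefore have
$$\min_{t\in T}F(t)=\min_{t\in T}F(-t).\tag{B.6}$$

*Step 2: expansion as $a\to0$.* We have $\min(1,\lambda)\,e\le f_\lambda\le\max(1,\lambda)\,e$. For $\lambda$ near $1$, the infimum of $f_\lambda$ is thus smaller than its limits at $\pm\infty$, and it is attained.

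The function $\lambda\mapsto\min f_\lambda$ is concave, and each minimizer $x$ provides the supergradient $\varphi(x)$. Since $\varphi$ is injective, the minimizer $x_\lambda$ is unique for all but countably many $\lambda$. It satisfies $\rho(x_\lambda)=\lambda$. Discard also the countably many critical values of $\rho$. For the remaining $\lambda$, we have $f_\lambda''(x_\lambda)=w(x_\lambda)\rho'(x_\lambda)>0$.

Fix such a $\lambda$. For small $a$, the infimum defining $F(t)$ is attained near $x_\lambda$. The implicit function theorem gives
$$F(t)=f_\lambda(x_\lambda)+a\,f_\lambda(x_\lambda-t)-a^2\,\frac{f'_\lambda(x_\lambda-t)^2}{2f''_\lambda(x_\lambda)}+O(a^3).$$
Since $T$ is finite, (B.6) provides $t,t'\in T$ such that $F(t)=F(-t')$ along a sequence $a\to0$. Comparing coefficients, we get
$$f_\lambda(x-t)=f_\lambda(x+t'),\qquad f'_\lambda(x-t)^2=f'_\lambda(x+t')^2\tag{B.7}$$
at $x=x_\lambda$, where $\lambda=\rho(x)$.

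*Step 3: analytic continuation.* Some pair $(t,t')$ serves for uncountably many $\lambda$, hence for uncountably many $x$. After substituting $\lambda=\rho(x)$, both sides of each equation in (B.7) are analytic in $x$. The two equations therefore hold for every $x\in\mathbb R$.

With this substitution, set
$$P_1(x)=-f'_\lambda(x-t)=w(x-t)\,(\rho(x)-\rho(x-t)),\qquad P_2(x)=f'_\lambda(x+t').$$
Differentiating the first equation of (B.7) gives
$$P_1+P_2=\rho'\,m,\qquad\text{where }m(x)=\varphi(x-t)-\varphi(x+t')>0.$$
The second equation reads $(P_1-P_2)(P_1+P_2)=0$. Since $\rho'm$ is analytic and not identically zero, $P_1=P_2=\rho'm/2$. This means that
$$\rho(x-t)-1=\rho(x)-1-k(x)\,\rho'(x),\qquad k(x)=\frac{m(x)}{2w(x-t)}>0.\tag{B.8}$$

Let $n(y)$ be the order of vanishing of $\rho-1$ at $y$, which is finite. If $n(y)\ge1$, the right-hand side of (B.8) vanishes at $y$ to order exactly $n(y)-1$. Hence $n(y-t)=n(y)-1$. Since $\rho(t)=\rho(0)=1$, this applies to $y=t$ and to $y=0$, and yields $n(-t)=n(t)-2$. But $\rho(-x)=1/\rho(x)$ implies $n(-t)=n(t)$. This contradiction completes the proof. ∎
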